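\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[titletoc,title]{appendix}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\Set}{\mathcal{S}et}
\newcommand{\Diag}{\mathcal{D}iag}
\newcommand{\DOF}{\mathrm{DOF}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Vop}{Vop\v{e}nka}

\begin{document}
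\title{The category of all sets in 2-topos theory and \Vop's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a topos a single object classifies all monomorphisms. The 2-dimensional analogue is a \emph{category of all sets}: an object of a 2-category that classifies all discrete opfibrations, with no restriction on their size. Shulman asked whether this assumption is contradictory. We show that, under \Vop's principle, it holds in a Boolean 2-pretopos of large categories. Given a \Vop\ cardinal, every Grothendieck 2-topos of the corresponding universe extends, without new discrete objects, to a Heyting 2-pretopos with a category of all sets.

The large cardinals are necessary. Our main result is: \emph{the finitely axiomatized theory of a well-pointed Heyting 2-pretopos with choice and a category of all sets is equiconsistent with ZFC plus \Vop's principle, and the two theories prove the same statements about the category of sets.} The first theory has no axiom of infinity, power sets or replacement. We also show that cartesian closedness cannot be added to it.
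\end{abstract}

\subsection*{Introduction}

In most of 2-dimensional category theory one can afford to ignore questions of size. Here they are the subject. We deal with the notion of 2-topos, and more precisely with the axiom that should take the place of the subobject classifier.

Descotte, Dubuc and Szyld \cite{DDS} developed flat pseudofunctors with a theory of 2-topoi in view, and they record Joyal's suggestion of defining 2-topoi by left exact localization of 2-presheaves. This is the Grothendieck side of the theory, which goes back to Street's 2-categories of stacks \cite{St1,St2}. In dimension one it meets the elementary side because a Grothendieck topos has an object $\Omega$ that classifies \emph{all} monomorphisms. In dimension two, monomorphisms are replaced by discrete opfibrations, and $\Omega$ by the category of sets. The literal analogue of the axiom of Lawvere and Tierney thus asks for an object $S$ of a 2-category $\K$ with equivalences
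$$\K(A,S)\;\approx\;\{\text{all discrete opfibrations over }A\}.$$
Such an $S$ is called a \emph{category of all sets}. Taking $A=1$, every discrete object of $\K$ is an object of $S$. There are then large categories, but no proper classes.

This axiom fails in $\Cat$, wherever one draws the line between small and large. Accordingly, the classifiers in Weber's elementary 2-topoi \cite{We}, and those constructed for stacks in \cite{Me,AM}, only classify opfibrations that are small in some sense. Helfer \cite{He} has recently reproduced the Burali-Forti paradox inside elementary 2-topoi. On the other hand Shulman, and independently Dupont, speculated that the unrestricted axiom might be tenable. Shulman \cite{Sh2} posed the challenge of deriving a contradiction from it, in the framework of his first-order 2-categorical logic \cite{Sh1}, which is interpreted in Heyting 2-pretopoi. To our knowledge neither a contradiction nor a model has been given for these. This is the problem we solve.

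Recall that a discrete accessible category is small, and that \Vop's principle is the same assertion for full subcategories of locally presentable categories \cite[Ch.~6]{AR}. To obtain from this a 2-category with all the exactness properties of $\Cat$, we equip a large category with natural arrows $a\to j(a)$, where $j$ ranges over partial embeddings of the universe of sets into itself. We call this structure a \emph{diagonal}. It passes to limits, colimits and arbitrary full subcategories, and the key fact is:

\vspace{1ex}
\emph{Under \Vop's principle a discrete category with a diagonal is small, and the functor that classifies a discrete opfibration of categories with diagonals always preserves the diagonals.}
\vspace{1ex}

\noindent From it we obtain the following two results.

\vspace{1ex}
\noindent 1. Categories with diagonals form a Boolean 2-pretopos in which the usual category $\Set$ is a category of all sets (Theorem \ref{th:diag}). In the universe of a \Vop\ cardinal, this 2-pretopos has all small bilimits and bicolimits, and it contains the accessible categories and accessible functors as a full sub-2-category.

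\vspace{1ex}
\noindent 2. In the same universe, every Grothendieck 2-topos is a full sub-2-category of a Heyting 2-pretopos that has the same discrete objects and a category of all sets (Theorem \ref{th:stacks}).

\vspace{1ex}
Our main result, Theorem \ref{th:main}, determines the exact strength of the axiom. For a countable category $\Ss$, the following are equivalent:

\noindent (i) $\Ss$ is equivalent to the category of discrete objects of a well-pointed Heyting 2-pretopos with choice and a category of all sets.

\noindent (ii) $\Ss$ is equivalent to the category of sets of a model of ZFC and the \Vop\ scheme.

\vspace{1ex}
The conditions in (i) are finitely many first-order axioms on a 2-category. They give an elementary theory of categories in the spirit of Lawvere \cite{La} (for small categories, see \cite{HM}) that makes no distinction of size. Infinity, power sets, replacement and \Vop's principle are theorems of it. For this theory, a contradiction as requested by Shulman exists if and only if \Vop's principle is inconsistent with ZFC.

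Two complements delimit the result. Without well-pointedness and choice we do not know the exact strength, but every Boolean example contains a measurable cardinal (Proposition \ref{prop:meas}). A finitely complete \emph{cartesian closed} 2-category has no nontrivial category of all sets (Theorem \ref{th:ccc}).

\subsection*{Organization of the paper}

Section \ref{sec:prelim} contains the terminology and the two results from set theory that we quote. In Section \ref{sec:diag} we introduce diagonals (\S\,\ref{sub:shifts}), establish the exactness properties (\S\,\ref{sub:exact}), classify the discrete opfibrations (\S\,\ref{sub:dof}) and compare with accessible categories (\S\,\ref{sub:acc}). In Section \ref{sec:stacks} we extend the construction to stacks on a 2-site. In Section \ref{sec:main} we go in the opposite direction, recovering set theory from the axioms, and we prove the main theorem. Appendix \ref{app} treats the cartesian closed case.

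\section{Preliminaries}\label{sec:prelim}

\subsection{Basic terminology}\label{sub:term}

We use the notation of \cite{DDS}. The exactness notions are those of \cite{St2}, in the form given in \cite{Sh1}.

\begin{enumerate}
\item Limits and colimits in a 2-category are always weighted bilimits and bicolimits. Finite (small) limits can be constructed from finite (small) products, inserters and equifiers, and dually. We write $A^{\two}$ for the object of arrows of $A$ and $f\downarrow g$ for comma objects.

\item An arrow $f$ of $\K$ is \emph{faithful}, \emph{fully faithful} or \emph{conservative} if every $\K(Z,f)$ is so. An object $A$ is \emph{groupoidal} if every $\K(Z,A)$ is a groupoid, and \emph{discrete} if every $\K(Z,A)$ is equivalent to a discrete category.

\item An arrow $p:E\to A$ is a \emph{discrete opfibration} if it is faithful and $E^{\two}\to p\downarrow A$ is an equivalence. It is then conservative. Discrete opfibrations over $A$, with isomorphism classes of arrows over $A$, form a finitely complete category $\DOF(A)$. Pullback and lifting of 2-cells make $\DOF$ a pseudofunctor on $\K^{op}$.

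\item\label{it:lex} Each property in the last two items says that certain arrows between finite limits are equivalences. It is therefore preserved and reflected by any left exact 2-functor that reflects equivalences.

\item The \emph{subobjects} of $A$ are the equivalence classes of fully faithful arrows into $A$. They form a poset $\Sub(A)$. A \emph{cover} is an arrow that factors through no proper subobject. A finitely complete 2-category is \emph{Heyting} if every arrow is isomorphic to a cover followed by a fully faithful arrow, covers are stable under pullback, each $\Sub(A)$ has finite joins, and each pullback map $\Sub(B)\to\Sub(A)$ has a right adjoint. It is \emph{Boolean} if moreover every subobject has a complement.

\item\label{it:cong} A \emph{congruence} on $A$ is a faithful conservative arrow $(s,t):R\to A\times A$ with arrows $m:R\times_AR\to R$ and $i:A^{\two}\to R$ over $A\times A$, subject to the following condition for each $Z$. The isomorphism classes in the fibres of $\K(Z,R)\to\K(Z,A)\times\K(Z,A)$ are the arrows of a category with composition induced by $m$, and $i$ induces an identity-on-objects functor from $\K(Z,A)$ to this category. The \emph{kernel} $q\downarrow q$ of an arrow $q$ is a congruence.

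In $\Cat$ every congruence is a kernel, namely that of the functor $q:A\to Q$ given by $Z=1$. In particular there is a natural transformation $\theta:qs\Rightarrow qt$ such that each arrow of $Q$ has the form $q(\beta)\,\theta_r\,q(\alpha)$. The verification is elementary and applies also to large categories.

\item A \emph{Heyting 2-pretopos} is a Heyting 2-category in which every congruence is a kernel, and which has finite coproducts that are stable under pullback and disjoint (the injections are fully faithful, and the comma objects of distinct injections are initial). Its discrete objects form a Heyting pretopos.

\item A Heyting 2-pretopos is \emph{well-pointed} if $\Gamma=\K(1,-)$ reflects equivalences and $\Gamma0$ is empty. It has \emph{choice} if every cover between discrete objects has a section up to isomorphism.
\end{enumerate}

\subsection{Categories of all sets}

\begin{definition}[\cite{Sh2}]
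Let $\K$ be finitely complete. A \emph{category of all sets} is an object $S$ with a discrete opfibration $u:S_*\to S$ such that, for every $A$, pulling back $u$ is an equivalence $\K(A,S)\to\DOF(A)$.
\end{definition}

We write $E_X\to A$ for the discrete opfibration classified by $X:A\to S$. We identify $\K(1,S)$ with the category of discrete objects, which we also call \emph{sets}. The categories $\K(A,S)$ have finite limits, preserved by precomposition. In particular there is a product arrow $\times:S\times S\to S$.

\begin{lemma}\label{lem:exp}
Let $I$ be groupoidal and $X:I\to S$. There is an arrow $R:I\times S\to S$ such that for every $i:Z\to I$ the endofunctor $R(i,-)$ of $\K(Z,S)$ is right adjoint to $-\times Xi$, compatibly with precomposition. In particular $\K(I,S)$ is cartesian closed, and precomposition preserves its exponentials.
\end{lemma}

\begin{proof}
Since all 2-cells into $I$ are invertible, $X\downarrow S\to I\times S$ is a discrete opfibration. Let $R$ classify it. For $W,Y:Z\to S$ and $p:E_W\to Z$, the following data correspond bijectively, arrows being taken up to isomorphism: 2-cells $W\Rightarrow R(i,Y)$; arrows $E_W\to X\downarrow S$ over $(ip,Yp)$; 2-cells $Xip\Rightarrow Yp$; arrows $E_W\times_ZE_{Xi}\to E_Y$ over $Z$; 2-cells $W\times Xi\Rightarrow Y$. The bijections are natural in $W$ and $Y$ and commute with precomposition.
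\end{proof}

\subsection{Two results from set theory}

\emph{\Vop's principle} (VP) states that in every proper class of structures for a set-sized language there is an elementary embedding between two distinct members. It is a sentence of G\"odel--Bernays set theory with global choice (GBC). Its restriction to classes definable with parameters is the \emph{\Vop\ scheme} (VS) over ZFC. An inaccessible cardinal $\kappa$ is a \emph{\Vop\ cardinal} if VP holds in $V_\kappa$, with all subsets of $V_\kappa$ as classes.

\begin{theorem}[Hamkins \cite{Ha}]\label{th:hamkins}
Every countable model of {\rm ZFC+VS} has a class forcing extension with the same sets that satisfies {\rm GBC+VP}. \qed
\end{theorem}

A well-pointed topos satisfies \emph{replacement} if, whenever a formula of the language of categories, with parameters, assigns to each element $i$ of an object $I$ an object $Y_i$ unique up to isomorphism, there is an arrow into $I$ with fibres $Y_i$.

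\begin{theorem}[\cite{Os,Mc}, see also \cite{Sh3}]\label{th:etcs}
Let $\Ss$ be a well-pointed topos with a natural numbers object, choice and replacement. The isomorphism classes of well-founded extensional accessible pointed graphs in $\Ss$ form a model $M$ of {\rm ZFC}. Sending a graph to its object of members gives an equivalence between the category of sets of $M$ and $\Ss$. \qed
\end{theorem}

Note that both $M$ and this equivalence are described by formulas of the language of $\Ss$.

\section{Categories with diagonals}\label{sec:diag}

Throughout this section we work in a model of GBC+VP. Categories, functors and natural transformations are classes, and \emph{small} refers to the sets of the model. By the \emph{standard case} we mean that the model is $V_\kappa$, with all its subsets, for a \Vop\ cardinal $\kappa$. Infinite diagrams of categories are considered only in that case.

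\subsection{Shifts and diagonals}\label{sub:shifts}

\begin{definition}
An \emph{operation} is a class function $V^n\to V$ with $n\le2$. Let $\Phi$ be a set-indexed family of operations. A \emph{$\Phi$-shift} is a function $j$ whose domain is a transitive set closed under the operations of $\Phi$, and which commutes with them. A statement holds for \emph{almost all $j$} if, for some $\Phi$, it holds for all $\Phi$-shifts.
\end{definition}

Finitely many statements that hold for almost all $j$ hold simultaneously for almost all $j$. In the standard case the same is true of a small family of statements. Using constants, we see that almost all $j$ fix a given set and each of its elements. Using characteristic functions, almost all $j$ preserve and reflect a given class or binary relation. Almost all $j$ commute with pairing, with evaluation of functions, and with any given class function, and have their domain closed under these.

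In particular, let $A$ be a category. For almost all $j$, the objects and arrows of $A$ that lie in $\dom j$ form a subcategory $A_j$, closed under inverses, and $j:A_j\to A$ is a functor. Almost all $j$ commute with a given functor or natural transformation. We use these facts without further mention.

The next lemma is our only use of VP.

\begin{lemma}\label{lem:vp}
For every proper class $X$ and every $\Phi$, some $\Phi$-shift moves an element of $X$.
\end{lemma}

\begin{proof}
For $x\in X$ let $T_x$ be the least transitive set that has $x$ as an element and is closed under $\Phi$. The structures $(T_x,\Phi,x)$, with $x$ as a constant, form a proper class. An elementary embedding $(T_x,\Phi,x)\to(T_y,\Phi,y)$ with $x\ne y$ is a $\Phi$-shift that sends $x$ to $y$.
\end{proof}

\begin{definition}
A \emph{diagonal} on a category $A$ is a class function $\eta$ that gives, for almost all $j$ and every object $a$ of $A_j$, an arrow $\eta_{j,a}:a\to j(a)$, such that:

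\vspace{1ex}
{\bf D1.} For almost all $j$, we have $j(f)\,\eta_{j,a}=\eta_{j,b}\,f$ for every $f:a\to b$ in $A_j$.

{\bf D2.} For each object $a$, we have $\eta_{j,a}=id_a$ for almost all $j$.
\vspace{1ex}

\noindent A functor $F:A\to B$ between categories with diagonals is \emph{diagonal} if, for almost all $j$, we have $F(\eta_{j,a})=\eta_{j,Fa}$ for every $a$ in $A_j$. We denote by $\Diag$ the 2-category of categories with diagonals, diagonal functors and all natural transformations.
\end{definition}

We often write $\eta_a$ for $\eta_{j,a}$. The terminal category has a diagonal, and by {\bf D2} the forgetful 2-functor is isomorphic to $\Diag(1,-)$.

\begin{remark}
The name refers to the diagonal map of a structure into an ultrapower, which is part of the structure of Makkai's ultracategories \cite{Ma}. Elementary embeddings of the set-theoretic universe were applied to accessible categories in \cite{BCMR,BB}.
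\end{remark}

\begin{lemma}\label{lem:transport}
Let $A$ be a category with a diagonal.
\begin{enumerate}
\item[(a)] If $H:B\to A$ is a fully faithful functor, $B$ has a diagonal for which $H$ is diagonal.
\end{enumerate}
For functors between categories with diagonals:
\begin{enumerate}
\item[(b)] A functor isomorphic to a diagonal one is diagonal.
\item[(c)] If $m$ is faithful, and $m$ and $mH$ are diagonal, then so is $H$.
\item[(d)] If $q$ is essentially surjective, and $q$ and $Hq$ are diagonal, then so is $H$.
\item[(e)] The forgetful 2-functor reflects equivalences.
\item[(f)] In the standard case, every essentially small category has a diagonal, and every functor defined on it is diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Define $\eta_b$ by $H(\eta_b)=\eta_{Hb}:Hb\to jHb=Hjb$. The axioms follow by faithfulness.

For (b) and (d) we use that, by {\bf D1}, an isomorphism $\tau:a\to b$ in $\dom j$ gives
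\begin{equation}\label{eq:iso}
\eta_b=j(\tau)\,\eta_a\,\tau^{-1}.
\end{equation}
If $\tau:F\cong G$ and $F$ is diagonal, then $G\eta_a=\tau_{ja}\,F\eta_a\,\tau_a^{-1}=j(\tau_a)\,\eta_{Fa}\,\tau_a^{-1}=\eta_{Ga}$, which is (b). For (d) choose isomorphisms $\tau_b:qa_b\to b$ by global choice, and include this choice among the operations. Then $H\eta_b=j(H\tau_b)\,\eta_{Hqa_b}\,(H\tau_b)^{-1}=\eta_{Hb}$.

(c) We have $m(H\eta_b)=\eta_{mHb}=m(\eta_{Hb})$.

(e) A quasi-inverse of a diagonal equivalence is diagonal by (b) and (c).

(f) Almost all $j$ fix a small category pointwise, so the identities form a diagonal. Given a functor defined on it, by {\bf D2} almost all $j$ have $\eta_{j,a}=id$ on all its objects and on their images. The essentially small case follows by (a) and (d).
\end{proof}

\subsection{Limits, colimits and exactness}\label{sub:exact}

\begin{lemma}\label{lem:bo}
Let $s,t:R\to A$ be diagonal, let $q:A\to Q$ be a functor that is bijective on objects, and let $\theta:qs\Rightarrow qt$. If the arrows of $Q$ are generated by the $q(f)$ and the $\theta_r$, then $Q$ has a diagonal for which $q$ is diagonal.
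\end{lemma}

\begin{proof}
Put $\eta_{qa}=q(\eta_a)$. Axiom {\bf D2} is clear. Choose for each arrow of $Q$ a word in the $f$ and the $r$ that represents it. For almost all $j$, if the arrow lies in $\dom j$ then so do the word and its letters. It is thus enough to check {\bf D1} for $q(f)$ with $f$ in $A_j$, and for $\theta_r$ with $r$ in $R_j$. The first case is {\bf D1} in $A$. In the second, naturality of $\theta$ with respect to $\eta_r:r\to jr$ gives
$$j(\theta_r)\,q(\eta_{sr})=\theta_{jr}\,qs(\eta_r)=qt(\eta_r)\,\theta_r=q(\eta_{tr})\,\theta_r.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:lim}
$\Diag$ has finite limits and colimits, computed as for categories. In the standard case the same holds for all small limits and colimits.
\end{proposition}

\begin{proof}
Almost all $j$ fix the indices of a product or a coproduct, so they act componentwise, and we define $\eta$ componentwise. An equifier is a full subcategory, and Lemma \ref{lem:transport}(a) applies. The inserter of $F,G:A\to B$ has objects $(a,t:Fa\to Ga)$. For such an object in $\dom j$ we have
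$$j(t)\,F\eta_a=j(t)\,\eta_{Fa}=\eta_{Ga}\,t=G\eta_a\,t,$$
so $\eta_a$ is an arrow $(a,t)\to(ja,jt)$. This defines a diagonal. In each case a functor into the limit is diagonal if and only if its composites with the projections are, which gives the universal property. The same holds dually for coproducts.

The coinserter of $s,t:R\to A$ is obtained by adjoining to $A$ the components of a natural transformation. A coequifier is obtained by identifying arrows of $A$. Both have a diagonal by Lemma \ref{lem:bo} (applied with $R$ empty in the second case), and their universal properties follow from Lemma \ref{lem:transport}(d).
\end{proof}

\begin{proposition}\label{prop:pretopos}
$\Diag$ is a well-pointed Boolean 2-pretopos with choice. The subobjects of $A$ are all the replete full subcategories of $A$.
\end{proposition}

\begin{proof}
The forgetful 2-functor is left exact and reflects equivalences, so an arrow is fully faithful if and only if it is a fully faithful functor. The description of the subobjects follows from Lemma \ref{lem:transport}(a), (c), (e). Hence the covers are the essentially surjective diagonal functors, and the axioms of a Boolean 2-category hold as they do for categories. Coproducts are disjoint and stable by Proposition \ref{prop:lim}.

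Let $R$ be a congruence on $A$. The underlying congruence of categories is the kernel of a functor $q$ as in \S\,\ref{sub:term}, item \ref{it:cong}. By Lemma \ref{lem:bo}, $q$ is an arrow of $\Diag$. The comparison $R\to q\downarrow q$ is then diagonal, and it is an equivalence by Lemma \ref{lem:transport}(e). Well-pointedness follows from the same item. Finally, a cover between discrete objects has a section by global choice. The cover is faithful, so the section is diagonal by Lemma \ref{lem:transport}(b), (c).
\end{proof}

\subsection{Discrete opfibrations}\label{sub:dof}

If $X\in\dom j$ then $X\subseteq\dom j$, and for almost all $j$ restriction gives a function
$$\eta_{j,X}=j|_X:X\to j(X).$$
These functions form a diagonal on $\Set$. Indeed, {\bf D1} says that $j$ commutes with evaluation, and {\bf D2} holds for the $j$ that fix $X$ and its elements. The category of pointed sets is the comma object $\Set_*=1\downarrow\Set$.

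\begin{theorem}\label{th:diag}
The projection $\Set_*\to\Set$ makes $\Set$ a category of all sets in the Boolean 2-pretopos $\Diag$.
\end{theorem}

\begin{proof}
By \S\,\ref{sub:term}, item \ref{it:lex}, the discrete opfibrations of $\Diag$ are the diagonal functors that are discrete opfibrations of categories. The pullback of $\Set_*$ along $F:A\to\Set$ is the category of elements $\E l_F$. Natural transformations $F\Rightarrow G$ correspond to functors $\E l_F\to\E l_G$ over $A$, and all of these are diagonal by Lemma \ref{lem:transport}(c). Thus $\Diag(A,\Set)\to\DOF(A)$ is fully faithful.

Let $D$ be a category with a diagonal whose only arrows are identities. The arrow $\eta_{j,x}:x\to j(x)$ shows that almost all $j$ fix every object of $D_j$. By Lemma \ref{lem:vp}, $D$ is small. Passing to a skeleton, every discrete object of $\Diag$ is essentially small.

Now let $p:E\to A$ be a discrete opfibration in $\Diag$. Its fibres are pullbacks along arrows $1\to A$, so they are discrete objects of $\Diag$ and hence essentially small. Choosing skeletons of the fibres, we obtain a functor $F:A\to\Set$ and an equivalence $\E l_F\to E$ over $A$. By Lemma \ref{lem:transport}(a), (b), $\E l_F$ has a diagonal for which this equivalence and the projection to $A$ are diagonal.

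For almost all $j$ we argue as follows. If $a$ is in $A_j$ and $x\in Fa$, then $Fa\in\dom j$. By transitivity $x\in\dom j$, and so $(a,x)\in\dom j$. The arrow $\eta_{(a,x)}:(a,x)\to(ja,jx)$ lies over $\eta_a$, which means that
$$F(\eta_a)(x)=j(x).$$
Hence $F(\eta_a)=\eta_{Fa}$. Thus $F$ is diagonal, and it classifies $p$.
\end{proof}

\subsection{Accessible categories}\label{sub:acc}

Here we assume the standard case. We show that the arrows of $\Diag$ are familiar ones. The first statement below should be compared with the result of Rosick\'y and Tholen \cite{RT} relating accessibility to the solution set condition under VP.

\begin{proposition}\label{prop:small}
Every object $A$ of $\Diag$ has a small weakly initial family. A functor $A\to\Set$ is diagonal if and only if it is a small colimit of representable functors.
\end{proposition}

\begin{proof}
If there is no such family, choose objects $a_\alpha$, for all small ordinals $\alpha$, with no arrow $a_\alpha\to a_\beta$ when $\alpha<\beta$. Almost all $j$ commute with $\alpha\mapsto a_\alpha$ and are strictly increasing on ordinals. By Lemma \ref{lem:vp} one of them moves some $\alpha$. Then $j(\alpha)>\alpha$, and $\eta:a_\alpha\to a_{j(\alpha)}$ is a contradiction.

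Representable functors are diagonal, since they classify the comma objects $a\downarrow A$. Small coproducts of diagonal functors are clearly diagonal. So is a quotient $\tau:F\Rightarrow G$ of a diagonal functor $F$, because $G(\eta_a)(\tau_ax)=\tau_{ja}(jx)=j(\tau_ax)$. Conversely, let $F$ be diagonal. A weakly initial family in $\E l_F$ exhibits $F$ as a quotient of a small coproduct of representables. The kernel pair of this quotient is diagonal, so it is also such a quotient. Hence $F$ is a coequalizer of small coproducts of representables.
\end{proof}

\begin{corollary}
Accessible categories, accessible functors and natural transformations form a full sub-2-category of $\Diag$.
\end{corollary}

\begin{proof}
Let $A$ be $\lambda$-accessible, with $G$ a skeleton of its $\lambda$-presentable objects. The full embedding $A\to\Set^{G^{op}}$ gives $A$ a diagonal. A functor $H:B\to A$ is diagonal if and only if all $A(g,H-)$, $g\in G$, are diagonal. If $B$ is accessible, the small colimits of representables on $B$ are exactly the accessible functors $B\to\Set$. Moreover $H$ is accessible exactly when all $A(g,H-)$ are, since the embedding preserves and reflects $\lambda$-filtered colimits.
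\end{proof}

\begin{remark}
Proposition \ref{prop:small} shows how the paradoxes are avoided. The ordered class of ordinals has a diagonal, but its opposite has none. The groupoid of sets and bijections has none either. The covariant power set functor is not diagonal, although each set has a power set.
\end{remark}

\section{Grothendieck 2-topoi}\label{sec:stacks}

We remain in the standard case, so that small means an element of $V_\kappa$, while $\Cat$ contains categories of any cardinality. We fix a small 2-category $\C$ with a Grothendieck topology. Let $\PP$ be the 2-category of pseudofunctors $\C^{op}\to\Cat$, let $h:\C\to\PP$ be the Yoneda embedding, and let $\E\subseteq\PP$ consist of the \emph{stacks}, that is, the $Q$ such that $\PP(-,Q)$ sends the covering sieves $R\to hc$ to equivalences. The stacks with essentially small values form the Grothendieck 2-topos $\E_\kappa$ that the site defines in the universe $V_\kappa$.

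We use the following facts from \cite{St1,St2,Sh1}. The inclusion of $\E$ has a left exact left biadjoint $\mathbf a$, and $\E$ is a Heyting 2-pretopos. An arrow $\mathbf af$ is a cover if and only if $f$ is locally essentially surjective. Now $f:P\to Q$ is an equivalence exactly when $f$, the arrow $P^{\two}\to f\downarrow f$, and the canonical arrow $P^{\two}\to P^{\two}\times_{f\downarrow f}P^{\two}$ are covers. Hence $\mathbf af$ is an equivalence if and only if $f$ is essentially surjective, full and faithful, all three locally for the topology. We then call $f$ a \emph{local equivalence}.

\subsection{Stacks with diagonals}

Let $\PP^+$ be the 2-category of pseudofunctors $\C^{op}\to\Diag$, let $U:\PP^+\to\PP$ be the forgetful 2-functor, and let $\E^+\subseteq\PP^+$ consist of the $P$ such that $UP$ is a stack.

The results of Section \ref{sec:diag} apply pointwise. Thus $\PP^+$ has small limits and colimits, and $U$ preserves them, reflects equivalences and is bijective on subobjects. Every congruence in $\PP^+$ is a kernel: its pointwise quotient has diagonals by Lemma \ref{lem:bo}, and the restriction functors are diagonal by Lemma \ref{lem:transport}(d). By Lemma \ref{lem:transport}(f), a pseudofunctor $R$ with essentially small values lifts to $\PP^+$, and
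\begin{equation}\label{eq:small}
\PP^+(R,P)=\PP(R,UP).
\end{equation}

\begin{lemma}\label{lem:stackify}
For $P$ in $\PP^+$, the unit $\iota:UP\to\mathbf aUP$ lifts to a bireflection of $P$ into $\E^+$.
\end{lemma}

\begin{proof}
Put $Q=\mathbf aUP$. It is a stack and $\iota$ is a local equivalence. Hence an arrow between objects in the image of $\iota$ is determined by a small family of arrows of $P$. An object of $Qc$ is determined up to isomorphism by a small family of objects of $P$ and of such arrows, and an arrow of $Qc$ is determined by its restrictions to a covering sieve. Since $\kappa^{<\kappa}=\kappa$, we may assume that each $Qc$ is contained in $V_\kappa$.

The structure of $P$, $Q$ and $\iota$ amounts to a small family of operations. So for almost all $j$ the categories $(Pc)_j$ and $(Qc)_j$ form pseudofunctors $P_j$ and $Q_j$, the shift gives arrows $j:P_j\to UP$ and $j:Q_j\to Q$, and $\iota$ restricts to an arrow $\iota_j:P_j\to Q_j$ that commutes with them. The diagonals of the $Pc$ form a modification $\eta_j$ from the inclusion $P_j\to UP$ to $j$.

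Add to the operations a choice of the local preimages that witness that $\iota$ is locally essentially surjective and locally full. Then $\iota_j$ has these two properties, and it inherits local faithfulness. So for almost all $j$ it is a local equivalence, and
\begin{equation}\label{eq:restr}
\iota_j^*:\PP(Q_j,B)\to\PP(P_j,B)\quad\text{is an equivalence for every stack }B.
\end{equation}
Taking $B=Q$, the modification $\iota\eta_j$ extends uniquely to a modification $\eta_j$ from the inclusion $Q_j\to Q$ to $j$. This gives {\bf D1} for each $Qc$, and shows that the functors $Qf$ and $\iota_c$ commute with $\eta$.

For {\bf D2}, let $x\in Qc$, and choose isomorphisms $\iota(y_f)\cong Qf(x)$ for $f$ in a covering sieve. Almost all $j$ fix $x$ and these isomorphisms, and have $\eta_{y_f}=id$ for all $f$. By \eqref{eq:iso}, $Qf(\eta_x)=id$ for all $f$ in the sieve, so $\eta_x=id$.

Finally, let $B$ be in $\E^+$ and let $H:Q\to UB$ be such that $H\iota$ is in $\PP^+$. For almost all $j$ the modifications $H\eta_j$ and $\eta_jH$ agree after restriction along $\iota_j$, so they are equal by \eqref{eq:restr}. Thus $H$ is in $\PP^+$, and the universal property follows from that of $\iota$.
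\end{proof}

We denote this bireflection also by $\mathbf a$. It is left exact, because $U$ is left exact and reflects equivalences.

\subsection{The classifier}

\begin{lemma}\label{lem:presheaf}
$\PP^+$ has a category of all sets $\Sigma$.
\end{lemma}

\begin{proof}
Discrete opfibrations in $\PP^+$ are detected pointwise. By Theorem \ref{th:diag}, a discrete opfibration $E\to A$ gives diagonal functors $F_c:Ac\to\Set$. For $f:d\to c$, the functor $Ef$ over $Af$ amounts to a 2-cell $\theta_f:F_c\Rightarrow F_d\,Af$. The pseudofunctoriality of $E$ over $A$ says that the $\theta_f$ are compatible with identities, composition and the 2-cells of $\C$. So $\DOF(A)$ is equivalent to the category of lax cones from $A$ to $\Set$ in $\Diag$.

Lax cones, in either orientation, are the pseudocones for a small weight $W:\C\to\Cat$ that depends only on $\C$ (see \cite{BKPS}). Define $\Sigma c=\Set^{Wc}$, a cotensor in $\Diag$. Then
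$$\DOF(A)\;\approx\;p\mathcal{H}om_p(\C,\Cat)\big(W,\Diag(A-,\Set)\big)\;\approx\;\PP^+(A,\Sigma),$$
pseudonaturally in $A$. By the Yoneda lemma, this equivalence is given by pulling back the discrete opfibration that corresponds to $id_\Sigma$.
\end{proof}

\begin{theorem}\label{th:stacks}
$\E^+$ is a Heyting 2-pretopos with small limits and colimits and with a category of all sets. It contains $\E_\kappa$ as a full sub-2-category, and all its discrete objects belong to $\E_\kappa$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:stackify}, $\E^+$ has small limits and colimits, and $U:\E^+\to\E$ preserves them. Also $U$ reflects equivalences and is bijective on subobjects. So $\E^+$ inherits from $\E$ the Heyting axioms and the disjointness and stability of coproducts. A congruence in $\E^+$ is the kernel of some $q$ in $\PP^+$, and hence of $\mathbf aq$. The assertions about $\E_\kappa$ follow from \eqref{eq:small} and from the smallness of the discrete objects of $\Diag$.

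Call a discrete opfibration $E\to X$ in $\PP^+$ \emph{local} if the comparison $E\to X\times_{\mathbf aX}\mathbf aE$ is an equivalence. By left exactness, $\mathbf a$ and pullback along $X\to\mathbf aX$ are mutually inverse equivalences between the local discrete opfibrations over $X$ and the discrete opfibrations over $\mathbf aX$ in $\E^+$. Again by left exactness, the comparison is stable under pullback in $X$. It is an arrow between discrete opfibrations over $X$, so it is an equivalence if and only if it is one on each fibre. Therefore $E\to X$ is local if and only if its pullback along every $hc\to X$ is local.

Let $S\subseteq\Sigma$ be the subobject formed by the $hc\to\Sigma$ that classify local discrete opfibrations. By the previous paragraph,
$$\PP^+(X,S)\;\approx\;\DOF_{\E^+}(\mathbf aX),$$
pseudonaturally in $X$. Since $\mathbf a$ inverts covering sieves, \eqref{eq:small} shows that $S$ is a stack. Restricting $X$ to $\E^+$, we conclude that $S$ is a category of all sets.
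\end{proof}

\section{The sets of a 2-pretopos and the main theorem}\label{sec:main}

We denote by $\mathbb T$ the theory of a well-pointed Heyting 2-pretopos with choice and a category of all sets. The definitions of Section \ref{sec:prelim} express it by finitely many first-order sentences in the language of 2-categories. In \S\,\ref{sub:def} and \S\,\ref{sub:rigid} we fix a model $\K$ of $\mathbb T$, and we put $\Ss=\Gamma S$.

\subsection{Definable subcategories}\label{sub:def}

We call a replete full subcategory of $\Gamma A$ \emph{definable} if it comes from a subobject of $A$.

\begin{lemma}\label{lem:def}
Definable subcategories are closed under finite intersections, complements, and inverse and essential images along the functors $\Gamma f$. The 2-category $\K$ is Boolean, and $\Ss$ is a well-pointed topos with choice.
\end{lemma}

\begin{proof}
$\Gamma$ is left exact, which accounts for intersections and inverse images. If $\Gamma A$ is empty, then $0\to A$ is an equivalence by well-pointedness. Since $0$ is a proper subobject of $1$, the domain of a cover of $1$ has a point. By pullback, $\Gamma$ sends covers to essentially surjective functors, so it preserves images.

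Let $B\subseteq A$, and let $x:1\to A$ be a point not in $\Gamma B$. The points of the image of $x$ are isomorphic to $x$. So this image meets $B$ in $0$, and $x$ lies in the Heyting negation $\neg B$. Thus $\Gamma(\neg B)$ is the complement of $\Gamma B$, and $B\vee\neg B=A$ by well-pointedness.

It follows that $\Ss$ is a Boolean pretopos, so that $2=1+1$ classifies its subobjects. It is cartesian closed by Lemma \ref{lem:exp}. Well-pointedness and choice are inherited from $\K$.
\end{proof}

\begin{remark}\label{rem:def}
The category of finite diagrams of a given shape in $\Ss$ is $\Gamma$ of a finite limit. Equality of two parallel arrows is defined by an equifier, and parameters are fixed by taking the fibre over a point. By Lemma \ref{lem:def} and induction on formulas, every formula of the language of categories (without equality of objects), with parameters in $\Ss$, determines a definable subcategory. In particular the elements of a set that satisfy a formula form a subset.

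Using $\times:S\times S\to S$ and inserters, we obtain likewise an object of $\K$ whose points are the structures of a given finite many-sorted signature in $\Ss$, with their homomorphisms. Relations are treated as further sorts with monic structure maps. Some sorts may be fixed sets, on which homomorphisms are the identity. Any full subcategory of such structures specified by a formula is again of the form $\Gamma A$.
\end{remark}

\begin{lemma}\label{lem:bound}
Let $Y:A\to S$. If $\Gamma A$ is equivalent to a discrete category, there is a set into which all the sets $Ya$, $a\in\Gamma A$, inject.
\end{lemma}

\begin{proof}
$A$ is discrete by \S\,\ref{sub:term}, item \ref{it:lex}. Since $E_Y\to A$ is faithful and conservative, $E_Y$ is discrete too, and each $Ya$ is a fibre of this map of sets.
\end{proof}

\begin{proposition}
$\Ss$ has a natural numbers object $N$.
\end{proposition}

\begin{proof}
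Call \emph{chain} a nonempty linear order in which each nonempty subset has a least and a greatest element. Equip it with its strict order, its successor relation and its two endpoints. A homomorphism of chains is injective. It is also surjective. Otherwise the least element outside the image has a predecessor, which is the image of an element $x$; this $x$ is not the last element, and its successor gives a contradiction. Isomorphisms of well-orderings are unique, so by Remark \ref{rem:def} and Lemma \ref{lem:bound} all chains inject into one set $E$.

Well-order $E$. If some nonempty subset has no greatest element, the successor map of that subset is injective and not surjective. Otherwise $E+1$ is a chain, and it injects into $E$. In either case the topos $\Ss$ has a Dedekind-infinite object, and hence a natural numbers object.
\end{proof}

\subsection{Replacement and \Vop's principle}\label{sub:rigid}

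To apply Lemma \ref{lem:bound} to infinite structures we must eliminate their non-surjective endomorphisms, and we must do so without making a choice for each structure. We adapt the device of Kunen's proof \cite{Ku}. A function $f:Y^N\to Y$ is \emph{J\'onsson} if every injection $Y\to Y$ whose image is closed under $f$ is bijective. The next lemma is due to Erd\H{o}s and Hajnal \cite{EH}. We recall the proof of \cite{GP} to make clear that it needs no replacement.

\begin{lemma}\label{lem:jonsson}
Every set $Y$ of $\Ss$ has a J\'onsson function.
\end{lemma}

\begin{proof}
Call two injective sequences in $Y$ equivalent if a tail of one equals a tail of the other, and choose a representative $r$ of each class. Define $g:Y^N\to Y$ by $g(r_{k+1},r_{k+2},\dots)=r_k$ on the proper tails of representatives, and by $g(y)=y_0$ elsewhere. For each injective sequence $a$ there is then an $n$ with $g(a_{n+1},a_{n+2},\dots)=a_n$.

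For $B\subseteq Y$ and $y\in B^N$, put $g_B(y)=g(y)$ if $g(y)\in B$, and $g_B(y)=y_0$ otherwise. It suffices that $g_B$ be J\'onsson for some $B$ in bijection with $Y$. If not, choice gives a strictly decreasing sequence $Y=B_0\supset B_1\supset\cdots$ with $B_{n+1}$ closed under $g_{B_n}$. Pick $a_n\in B_n\setminus B_{n+1}$. For some $n$ we get $a_n=g_{B_n}(a_{n+1},a_{n+2},\dots)\in B_{n+1}$, a contradiction.
\end{proof}

Let $L$ be a set. An \emph{$L$-system} is a set $Y$ with a subset $R\subseteq L\times Y^N$. An \emph{embedding} $(Y,R)\to(Y',R')$ is an injection $e$ such that $(l,y)\in R$ implies $(l,ey)\in R'$.

\begin{lemma}\label{lem:rigid}
Let $\mathcal X$ be a class of $L$-systems, closed under isomorphism and specified by a formula with parameters. Suppose that:
\begin{enumerate}
\item two members of $\mathcal X$ are isomorphic whenever there is an embedding between them;
\item the only bijective embedding of a member into itself is the identity.
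\end{enumerate}
Then the underlying sets of the members of $\mathcal X$ all inject into one set.
\end{lemma}

\begin{proof}
Consider the structures with sorts $Y,Z,J,D,R$, fixed sorts $N,L$, and maps
$$Z\times N\to Y,\qquad J\times Z\to Y,\qquad D\to Y\times Y,\qquad R\to L\times Z.$$
We require that these maps identify $Z$ with $Y^N$, $J$ with the set of \emph{all} J\'onsson functions on $Y$, $D$ with the complement of the equality relation, and $R$ with a subset such that $(Y,R)\in\mathcal X$. By Remark \ref{rem:def} these structures form a category $\Gamma A$. Each member of $\mathcal X$ extends to such a structure, and so does each isomorphism between members.

Let $e$ be a homomorphism. Because of $D$ it is injective on $Y$, and on $Z$ it is composition with $e_Y$. So $e_Y$ is an embedding, and by 1 the source and target of $e$ are isomorphic. Suppose now that $e$ is an endomorphism, and take $f\in J$ by Lemma \ref{lem:jonsson}. Then
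$$e_J(f)(e_Y\,y)=e_Y(f(y))\qquad\text{for all }y\in Y^N.$$
Every sequence in the image of $e_Y$ has the form $e_Y\,y$, so this image is closed under the J\'onsson function $e_J(f)$. Hence $e_Y$ is bijective, and it is the identity by 2. The other components of $e$ are then identities too. Therefore $\Gamma A$ is equivalent to a discrete category, and Lemma \ref{lem:bound} applies.
\end{proof}

\begin{proposition}\label{prop:zfc}
$\Ss$ is equivalent to the category of sets of a model of {\rm ZFC+VS}.
\end{proposition}

\begin{proof}
We first prove replacement. Suppose that a formula determines a set $Y_i$, up to isomorphism, for each $i\in I$. Put $L=I+\{*\}$. For nonempty $Y_i$ take a well-ordering of least order type, which is unique up to isomorphism, and let
$$R_i=\{(i,y):y\in Y_i^N\}\cup\{(*,y):y_0<y_1\}.$$
An embedding $(Y_i,R_i)\to(Y_{i'},R_{i'})$ forces $i=i'$, and a bijective self-embedding is an automorphism of a well-ordering. By Lemma \ref{lem:rigid} all the $Y_i$ inject into a set $E$. Well-order $E$, and let $E_i$ be its least initial segment in bijection with $Y_i$. By Remark \ref{rem:def}, $\{(i,x):x\in E_i\}$ is a subset of $I\times E$, and it has the required fibres.

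Let $M$ be the model of ZFC given by Theorem \ref{th:etcs}. Let $\mathcal Y$ be a definable class of structures in $M$, for a set-sized language, with no elementary embedding between distinct members. We must show that $\mathcal Y$ is a set. Let $L$ consist of the formulas of that language and two further symbols $+,-$. For $B\in\mathcal Y$ let $Y_B$ be the transitive closure of $\{B\}$, which includes the universe of $B$. Let $R_B$ consist of the pairs $(+,y)$ with $y_0\in y_1$, the pairs $(-,y)$ with $y_0\notin y_1$, and the pairs $(\varphi,y)$ such that $y$ is a sequence in the universe of $B$ and $B\models\varphi[y]$.

The $L$-systems isomorphic to some $(Y_B,R_B)$ are specified by a formula of $\Ss$. An embedding $Y_B\to Y_{B'}$ restricts to an elementary embedding $B\to B'$, so $B=B'$. A bijective self-embedding is an $\in$-automorphism of a transitive set, so it is the identity. By Lemma \ref{lem:rigid} the cardinalities of the $Y_B$ are bounded, and hence $\mathcal Y$ is a set.
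\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $\Ss$ be a countable category. The following are equivalent.
\begin{itemize}
\item[(i)] $\Ss$ is equivalent to the category of discrete objects of a well-pointed Heyting 2-pretopos with choice and a category of all sets.
\item[(ii)] $\Ss$ is equivalent to the category of sets of a model of {\rm ZFC+VS}.
\end{itemize}
Consequently $\mathbb T$, {\rm ZFC+VS} and {\rm GBC+VP} are equiconsistent. They prove the same sentences of the language of categories (without equality of objects) about the category of sets.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ is Proposition \ref{prop:zfc}, and does not use countability. For $(ii)\Rightarrow(i)$, the model is countable, since each of its sets is determined by a pointed graph in $\Ss$. By Theorem \ref{th:hamkins} it expands to a model of GBC+VP. The 2-category $\Diag$ of this expansion satisfies $\mathbb T$ by Proposition \ref{prop:pretopos} and Theorem \ref{th:diag}, and $\Diag(1,\Set)\approx\Ss$. The last assertions follow from the completeness and L\"owenheim--Skolem theorems, since the sentences in question are invariant under equivalence.
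\end{proof}

\begin{corollary}
An inaccessible cardinal $\kappa$ is a \Vop\ cardinal if and only if $\mathbb T$ has a model in which $\Gamma S$ is equivalent to the category of sets of $V_\kappa$ and every replete full subcategory of every $\Gamma A$ is definable.
\end{corollary}

\begin{proof}
If $\kappa$ is a \Vop\ cardinal, take $\Diag$ in the standard case. Conversely, in such a model Lemma \ref{lem:rigid} holds for arbitrary classes $\mathcal X$ closed under isomorphism. The last two paragraphs of the proof of Proposition \ref{prop:zfc} then apply to any $\mathcal Y\subseteq V_\kappa$.
\end{proof}

We finish by showing that large cardinals do not enter only through well-pointedness or choice.

\begin{proposition}\label{prop:meas}
Let $\K$ be any Boolean 2-pretopos with a category of all sets. Its sets form a Boolean topos with a natural numbers object. For some well-ordered object $H$, the statement ``$H$ carries a countably complete non-principal ultrafilter'' is valid in this topos.
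\end{proposition}

\begin{proof}
The sets form a Boolean topos as in Lemma \ref{lem:def}. We argue with generalized objects $Z\to A$, that is, in the internal logic of $\K$ \cite{Sh1}. By Lemma \ref{lem:exp}, a map at any stage $Z$ between two constant sets $X,Y$ is a generalized element of the set $Y^X$.

Fix a set $D$ containing $2$. A \emph{$D$-ultrafilter} on $H$ is a map $2^H\to2$ that preserves complements and $D$-indexed meets. These maps form a subobject of $2^{2^H}$ defined by equations.

Let $A$ be the object of structures with sorts $Y,Q,Q'$, maps $Y\times Y\to2$, $\;ev:Q\times Y\to2$, $\;ev':Q'\times D\to Q$, and operations $Y\to Q$, $Q\to Q$, $Q'\to Q$. We require that elements of $Q$ and $Q'$ be determined by their values under $ev$ and $ev'$, and that the three operations compute singletons, complements and meets. Let $A_0\subseteq A$ consist of the $a$ such that, for all $b$ and all $f,g:a\to b$, the arrow $f$ is invertible and $f=g$. Then $A_0$ is discrete. So the total object $E$ of the sort $Y$ over $A_0$ is a set. Let $H$ be its Hartogs well-ordering, so that ``$H$ does not inject into $E$'' is valid. Let $a_H:1\to A$ be the structure $(H,2^H,(2^H)^D)$, with the order of $H$ as the map $H\times H\to2$.

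We work over the truth value of ``every $D$-ultrafilter on $H$ is principal''. Let $f:a_H\to b$. For $y\in Y_b$, the map $s\mapsto ev(fs,y)$ is a $D$-ultrafilter, so it is evaluation at some $x\in H$. Taking $s=\{x\}$ gives $y=fx$. The singletons also show that $f$ is injective on $H$. For $q\in Q_b$, the element $x\mapsto ev(q,fx)$ of $2^H$ is the unique preimage of $q$, and the same argument applies to $Q'$. So $f$ is invertible. An automorphism of $a_H$ is the identity on the well-ordered set $H$, and hence on the other sorts. Thus $a_H$ lies in $A_0$, and $H$ injects into $E$. The truth value is therefore $0$, and ``$H$ carries a non-principal $D$-ultrafilter'' is valid.

For $D=2$ this gives an infinite well-ordered object, and hence a natural numbers object $N$. Now take $D=N$.
\end{proof}

\begin{appendices}
\numberwithin{equation}{section}

\section{The cartesian closed case}\label{app}

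The remaining axiom of Lawvere and Tierney is the existence of exponentials, $\K(Z,B^A)\approx\K(Z\times A,B)$. We show that it is incompatible with a nontrivial category of all sets. This is a paradox of the kind studied by Helfer \cite{He}, and fixed point arguments are already discussed in \cite{Sh2}. We include a proof because ours uses only finite limits and exponentials: the groupoid of all sets is constructed from them. The argument with algebras is that of Reynolds \cite{Re}.

\begin{theorem}\label{th:ccc}
Let $\K$ be a finitely complete cartesian closed 2-category with a category of all sets $S$. Then $S$ is terminal, so every discrete opfibration is an equivalence. If $\K$ is also a Heyting 2-pretopos, all its objects are initial.
\end{theorem}

\begin{proof}
\emph{The groupoid of sets.} The category $\K(Z,S^S)\approx\K(Z\times S,S)$ is monoidal under composition in the second variable, pseudonaturally in $Z$. Each $X:Z\to S$ gives an object $L_X=-\times X$ of it. Starting from $S\times S^S$, two inserters and two equifiers produce an object $G$ with the following property. An arrow $Z\to G$ is an arrow $X:Z\to S$ together with a right adjoint $R$ of $L_X$, with its unit and counit. A 2-cell is a pair $x:X\Rightarrow X'$, $\rho:R\Rightarrow R'$ that commutes with the units and counits.

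These two equations say that $\rho$ is inverse to the mate of $L_x$. So $L_x$ is invertible, and evaluating at the terminal set shows that $x$ is invertible. Conversely an invertible $x$ determines a unique $\rho$. Hence $\K(Z,G)$ is the groupoid of those $X$ for which $L_X$ has a right adjoint. In particular $G$ is groupoidal. By Lemma \ref{lem:exp}, if $Z$ is groupoidal then every $X:Z\to S$ lifts to $G$.

\vspace{1ex}
\emph{The sets form a topos.} Denote now by $X:G\to S$ the projection, and let $\Omega\subseteq G$ be the inverter of $X\Rightarrow X\times X$. Then $\Omega$ is discrete. For a set $I$, the arrows $I\to\Omega$ correspond to the subterminal objects of $\DOF(I)$, that is, to the subobjects of $I$. With Lemma \ref{lem:exp}, this shows that $\Ss=\K(1,S)$ is a topos.

\vspace{1ex}
\emph{A weakly initial algebra.} For groupoidal $I$ consider the endofunctor $TY=\Omega^{\Omega^Y}$ of $\K(I,S)$. By Lemma \ref{lem:exp} it commutes with precomposition. Let $B\to G$ be the discrete opfibration classified by $X^{TX}$. Then $B$ is groupoidal. The restriction $X_B$ of $X$ carries an algebra structure $TX_B\to X_B$, and every $T$-algebra in $\Ss$ is isomorphic to its restriction along a point $1\to B$.

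Let $C$ be the comma object of the two points $1\to S^B$ that name the terminal object of $\K(B,S)$ and $X_B$. It is a set. Denote by $\Delta:\Ss\to\K(B,S)$ the constant functor. For a set $Z$, arrows $Z\to C$ correspond to arrows $Z\times B\to E_{X_B}$ over $B$, and so to arrows $\Delta Z\to X_B$. Let $\pi:\Delta C\to X_B$ be the universal one. The composite $\Delta TC\cong T\Delta C\to TX_B\to X_B$ induces an algebra structure $TC\to C$ for which $\pi$ is a homomorphism. Restricting along points of $B$, the algebra $C$ has a homomorphism to every $T$-algebra in $\Ss$.

\vspace{1ex}
\emph{The contradiction.} For a subobject $C'\subseteq C$, the map $TC'\to TC$ is monic. Its image consists of the functions whose value at $s\in\Omega^C$ depends only on $s\cap C'$. Being a subalgebra is therefore an internal condition, stable under intersections, and $C$ has a least subalgebra $\alpha:TC_0\to C_0$. There is a homomorphism $k:(C_0,\alpha)\to(TC_0,T\alpha)$. The equalizer of $\alpha k$ and the identity is a subalgebra, so $\alpha k=id$. Then $k\alpha=T\alpha\,Tk=id$. Thus $\Omega^{\Omega^{C_0}}\cong C_0$, and by Cantor's theorem the topos $\Ss$ is degenerate.

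All discrete objects of $\K$ are therefore terminal. In particular so is the comma object of any two points of $S^S$, and there is exactly one 2-cell between any two arrows $S\to S$. Hence $id_S$ is isomorphic to a constant arrow, and $S$ is terminal. In a Heyting 2-pretopos every $0\to A$ is a discrete opfibration, which gives the last assertion.
\end{proof}

\end{appendices}
\end{document}
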